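\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\W}{\mathcal W}
\newcommand{\q}{\mathfrak q}
\newcommand{\hyp}[1]{\textup{\textbf{[#1]}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Density Estimates for Tempered Stable SDEs\\ with Mutually Singular Jump Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider SDEs in $\R^d$ with a H\"older matrix coefficient and an unbounded H\"older drift, driven by a possibly tempered stable noise of index $\alpha\in(0,2)$ and concentration index $\gamma$. For general singular L\'evy measures, earlier off-diagonal density bounds require both $\alpha+\gamma>d$ and a common dominating measure for the jump kernels. We prove that either condition suffices alone, and that they cannot both be dropped. When both fail, we find the optimal exponent for the probability of small balls. We also bound Lebesgue norms of the density through the Nikodym maximal function. For cylindrical noise with $\alpha\ge (d-2)/(d+2)$, the resulting range of exponents is exact.
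\end{abstract}

\section{Introduction}

We are interested in the density of the solution of
\begin{equation}\label{sde}
X_s=x+\int_t^sF(u,X_u)\,du+\int_t^s\sigma(u,X_{u-})\,dZ_u ,
\end{equation}
where $Z$ is a symmetric L\'evy process in $\R^d$ with no Gaussian part. Its L\'evy measure satisfies $\nu(dw)\le\bar q(|w|)m(dw)$ for a non-increasing tempering function $\bar q$. The model case is
\begin{equation}\label{polar}
m(E)=\int_{S^{d-1}}\int_0^\infty\ind_E(r\vartheta)\frac{dr}{r^{1+\alpha}}\,\mu(d\vartheta),\qquad \mu(B(\vartheta,r))\le Cr^{\gamma-1}.
\end{equation}
Here $\gamma=d$ for the rotationally invariant stable process, and $\gamma=1$ for the cylindrical one, whose coordinates are independent.

By Watanabe \cite{Wat} and Sztonyk \cite{Szt}, the density of a non-degenerate $Z_t$ with doubling $\bar q$ is at most $Ct^{-d/\alpha}(1+|y|/t^{1/\alpha})^{-\alpha-\gamma}\bar q(|y|)$ for small $t$. The question is whether $X$ inherits this bound. For smooth positive spectral densities it does, by Kolokoltsov \cite{Kol}. For rotationally invariant stable noise, Kulik \cite{Kul} and Menozzi and Zhang \cite{MZ} allow H\"older drifts for every $\alpha$, and unbounded ones in \cite{MZ}.

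Huang \cite{Hua} treats singular $\mu$ under two structural conditions. The first is $\alpha+\gamma>d$. The second, his \hyp{H-5}, asks that the jump kernels
\[
\nu_t(x,E)=\nu\{w:\sigma(t,x)w\in E\}
\]
be H\"older continuous in $x$ relative to a fixed measure. It fails when $\sigma$ rotates the axes of a cylindrical noise. Moreover, his drift vanishes if $\alpha\le1$. His proof also replaces $\bar q(r)$ by a function as large as $\max(1,r,r^{\gamma-1})\bar q(r)$, which must still decrease. Bogdan, Knopova and Sztonyk \cite{BKS} obtain the bound without this loss for untempered, driftless operators, again under both structural conditions. For driftless diagonal systems with cylindrical noise, Kulczycki and Ryznar \cite{KR} have finer bounds of product form.

Less is known when the kernels are mutually singular. For cylindrical noise with $\alpha<1$, $F=0$ and Lipschitz $\sigma$, Kulczycki, Ryznar and Sztonyk \cite{KRS} show that the density can be unbounded, and that
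\begin{equation}\label{krs}
|\E f(X_s)|\le C(s-t)^{-d/(\alpha\q)}\|f\|_\infty^{1-1/\q}\|f\|_1^{1/\q}\qquad\text{for }\q>d/\alpha.
\end{equation}
Knopova, Kulik and Schilling \cite{KKS} construct very general stable-like processes and expand their densities in $L^1$. Under further conditions, for instance for suitably truncated noise, they obtain a uniform bound without spatial decay.

We fix $\alpha\in(0,2)$, $\gamma\in[0,d]$ and $K\ge1$. A measure $m$ on $\R^d\setminus\{0\}$ is called \emph{admissible} if
\[
m(B(v,r))\le Kr^\gamma|v|^{-\alpha-\gamma}\qquad\text{for }0<r\le|v|/2 .
\]
The measure \eqref{polar} is admissible for large $K$. The following four assumptions, denoted by \hyp{A}, hold throughout.
\begin{itemize}
\item[\hyp{A-1}] $\nu$ is symmetric and $\nu(dw)\le\bar q(|w|)m(dw)$, where $m$ is admissible, $\bar q:[0,\infty)\to(0,\infty)$ is non-increasing, and $\bar q(r)\bar q(r')\le K\bar q(r+r')$.
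\item[\hyp{A-2}] $\int(1-\cos\langle\zeta,w\rangle)\,\nu(dw)\ge K^{-1}|\zeta|^\alpha$ for $|\zeta|\ge1$.
\item[\hyp{A-3}] $F$ is Borel, $|F(t,0)|\le K$, and $|F(t,x)-F(t,x')|\le K(|x-x'|^\beta+|x-x'|)$, where $\beta\in[0,1]$ and $\alpha+\beta>1$.
\item[\hyp{A-4}] $\sigma$ is Borel, $|\sigma|\vee|\sigma^{-1}|\le K$, and $|\sigma(t,x)-\sigma(t,x')|\le K|x-x'|^\eta$, where $\eta\in(0,1]$.
\end{itemize}
The condition on $\bar q$, of a type used in \cite{KS}, holds for doubling functions and for $e^{-cr^b}$ with $0<b\le1$. For pointwise bounds we need \emph{any one} of the next three conditions.
\begin{itemize}
\item[\hyp{B-1}] $\alpha+\gamma>d$.
\item[\hyp{B-2}] $\nu_t(x,dw)\le\bar q(|w|/K)m_t(dw)$, with admissible measures $m_t$ independent of $x$.
\item[\hyp{B-3}] The maps $x\mapsto x+\sigma(t,x)w$, $w\in\operatorname{supp}\nu$, are bi-Lipschitz with constant $K$.
\end{itemize}
The off-diagonal lower bound uses one more assumption.
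\begin{itemize}
\item[\hyp{A-LB}] There are a set $A_{low}$ with $\sigma(t,x)^{-1}A_{low}\subset A_{low}$ for all $t,x$, and a non-increasing $\underline q:[0,\infty)\to[0,\infty)$, such that $\nu(B(w,r))\ge r^\gamma|w|^{-\alpha-\gamma}\underline q(|w|)$ for $w\in A_{low}$ and $0<r\le|w|/2$.
\end{itemize}

Put $\Delta_b\varphi(x)=\frac12(\varphi(x+b)+\varphi(x-b))-\varphi(x)$. The generator of \eqref{sde} is
\[
L_t\varphi(x)=\langle F(t,x),\nabla\varphi(x)\rangle+\int\Delta_{\sigma(t,x)w}\varphi(x)\,\nu(dw).
\]
Let $F_\lambda(u,\cdot)=F(u,\cdot)*\lambda^{-d}\chi(\cdot/\lambda)$, where $\chi$ is a smooth probability density supported in the unit ball. As in \cite{Kul,MZ}, we define a flow, for $u$ on either side of $t$, by
\[
\partial_u\theta_{u,t}(x)=F_{|u-t|^{1/\alpha}}(u,\theta_{u,t}(x)),\qquad\theta_{t,t}(x)=x .
\]

\begin{theorem}[\textbf{Weak Uniqueness}]\label{T1}
Under \hyp{A}, the martingale problem for $(L_t,C_c^\infty)$ is well posed, and \eqref{sde} has a weak solution, unique in law. It is a strong Markov process with a transition density $p(t,s,x,y)$.
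\end{theorem}

Results of this type are known, see \cite{KKS,CZZ}. We include the version that we need. The main result is the next one. In it and below, $T\ge1$ is fixed, $0<s-t\le T$, and
\[
\ell=(s-t)^{1/\alpha},\qquad D=|y-\theta_{s,t}(x)|,\qquad c_T=K^{-1}e^{-4KT}.
\]

\begin{theorem}[\textbf{Density Estimates}]\label{T2}
Assume \hyp{A}.
\begin{enumerate}
\item[(i)] If one of \hyp{B-1}, \hyp{B-2}, \hyp{B-3} holds, then for almost every $y$,
\begin{equation}\label{UB}
p(t,s,x,y)\le C\,\frac{\ell^{-d}}{(1+D/\ell)^{\alpha+\gamma}}\,\bar q(c_TD).
\end{equation}
\item[(ii)] With no further condition, let $0<a\le d$ and $a<\alpha+\gamma$. Then for all $y$ and $0<r\le\ell$,
\begin{equation}\label{SB}
\PP^{t,x}(|X_s-y|<r)\le C_a\,\frac{(r/\ell)^{a}}{(1+D/\ell)^{\alpha+\gamma}}\,\bar q(c_TD).
\end{equation}
\item[(iii)] In the situation of (i), let $A\ge1$. Then $p(t,s,x,y)\ge C_A^{-1}\ell^{-d}$ for almost every $y$ with $D\le A\ell$. If \hyp{A-LB} holds, then
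\begin{equation}\label{LB}
p(t,s,x,y)\ge C_A^{-1}\frac{\ell^{-d}}{(1+D/\ell)^{\alpha+\gamma}}\,\underline q(C_AD)
\end{equation}
for almost every $y$ such that $\operatorname{dist}(\theta_{u,s}(y)-\theta_{u,t}(x),A_{low})<A\ell$ for all $u\in[t,\frac{t+s}2]$.
\end{enumerate}
\end{theorem}

We next measure the size of densities that may be unbounded. For $d\ge2$, the Nikodym maximal function $f^{**}_\delta(z)$ is the supremum of the averages of $|f|$ over tubes of length $1$ and radius $\delta$ containing $z$. Let $\mathfrak n(\q)$ be the infimum of the $e\ge0$ such that $\|f_\delta^{**}\|_\q\le C_e\delta^{-e}\|f\|_\q$ for all $f$ and $\delta<1$. C\'ordoba \cite{Cor} for $d=2$, and Wolff \cite{Wol} in general, proved that $\mathfrak n(\frac{d+2}2)\le\frac{d-2}{d+2}$. Interpolation with the trivial bounds $\mathfrak n(1)\le d-1$ and $\mathfrak n(\infty)=0$ gives
\begin{equation}\label{wolff}
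\mathfrak n(\q)\le\max\Big(\frac d\q-1,\frac{d-2}{2\q}\Big).
\end{equation}

\begin{theorem}[\textbf{Integrability}]\label{T3}
Assume \hyp{A} and let $1\le\q<\infty$. The estimate
\begin{equation}\label{Lq}
|\E^{t,x}f(X_s)|\le C_\q(s-t)^{-d/(\alpha\q)}\|f\|_\q
\end{equation}
holds if $\q>(d-\gamma)/\alpha$. If $d\ge2$ and $m$ has the polar form \eqref{polar} with any finite $\mu$, it also holds whenever $\mathfrak n(\q)<\alpha$. In particular it then holds for $\q>\max\big(\frac d{1+\alpha},\frac{d-2}{2\alpha}\big)$.
\end{theorem}

\begin{theorem}[\textbf{Optimality}]\label{T4}
Let $\gamma\ge1$ and $\alpha+\gamma\le d$. There are a stable process with L\'evy measure \eqref{polar}, cylindrical if $\gamma=1$, a smooth $\sigma$ and a point $x$ with the following properties. Assumption \hyp{A} holds with $F=0$, and for small $r$,
\[
\PP^{0,x}(|X_1|<r)\ge\begin{cases}c\,r^{\alpha+\gamma},&\alpha+\gamma<d,\\ c\,r^d\log(1/r),&\alpha+\gamma=d.\end{cases}
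\]
Hence \eqref{UB} fails, \eqref{SB} fails for $a>\alpha+\gamma$, and \eqref{Lq} fails for $\q\le d/(\alpha+\gamma)$.
\end{theorem}

Let us compare Theorem \ref{T2} with the main theorem of \cite{Hua}. We read his case \hyp{H-1a} with a bounded spectral density and a doubling $\bar q$, as his proofs do. His \hyp{H-5} implies \hyp{B-2}, by comparing $\nu_t(x,\cdot)$ with $\nu_t(0,\cdot)$. So he assumes both \hyp{B-1} and \hyp{B-2}, while we need only one. In addition, no power of $D$ is lost in the tempering, exponential tempering is covered, and a drift is allowed for every $\alpha$. Uniqueness can fail when $\alpha+\beta<1$, see \cite{TTW}.

For doubling $\bar q$, the factor $c_T$ can be omitted. By \eqref{gron} below, $\theta$ can be replaced by the exact flow if $F$ is Lipschitz, and by the identity if $F$ is bounded and $\alpha>1$. In the lower bound we impose invariance under $\sigma^{-1}$, and the geometric condition at intermediate times. This is the form in which the proof in \cite{Hua} uses them. When $A_{low}=\R^d$ and $\underline q\asymp\bar q$ is doubling, \eqref{UB} and \eqref{LB} match.

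By Theorem \ref{T4}, for $\gamma\ge1$ the bound \eqref{UB} holds for all data satisfying \hyp{A} \emph{if and only if} $\alpha+\gamma>d$. Likewise, consider cylindrical noise with $d\ge2$ and $\alpha\ge\frac{d-2}{d+2}$. This covers every $\alpha$ in the plane and every $\alpha\ge1$ in any dimension. Then \eqref{Lq} holds for all $F,\sigma$ as above \emph{if and only if} $\q>d/(1+\alpha)$, to be compared with $\q>d/\alpha$ in \eqref{krs}.

The Nikodym maximal conjecture, $\mathfrak n(\q)=(d/\q-1)^+$, would remove this restriction on $\alpha$. It is equivalent to the Kakeya maximal conjecture \cite{Tao}, a proof of which has been announced for $d=3$ in \cite{OAI}. We have not checked that proof and do not use it. We leave open the endpoint $a=\alpha+\gamma<d$ in \eqref{SB}, and the best $\q$ for $1<\gamma<d-\alpha$.

Our parametrix is borrowed. Freezing along a flow comes from \cite{DM,Hua}. The time-dependent truncation of the jumps and the convergence in $L^1$ come from \cite{KKS}. The new step is that we do not estimate the series pointwise. A Lyapunov function gives the spatial decay at scale $\ell$. We then descend to smaller scales by bounding the rate at which large jumps enter a small ball.

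\begin{remark}[On the constants]
Constants $C,c>0$ may vary between occurrences. They depend on $T,d,\bar q$, the parameters in \hyp{A}, and the fixed exponents of the statement at hand. We write $f\asymp g$ for $cg\le f\le Cg$, and put $\bar\ell=T^{1/\alpha}$.
\end{remark}

Section \ref{S2} sets up the parametrix and deduces the upper bounds from a few estimates. Section \ref{S3} proves these estimates and Theorem \ref{T1}, then the lower bound and Theorems \ref{T3} and \ref{T4}.

\section{The Parametrix Setting}\label{S2}

\paragraph{The flow.} For $\lambda\le\bar\ell$ we have $|F_\lambda-F|\le K(\lambda^\beta+\lambda)$ and $|\nabla F_\lambda|\le C\lambda^{\beta-1}$. Since $(1-\beta)/\alpha<1$, the equation for $\theta$ has a Lipschitz constant that is integrable in time. So for $|u-t|\le T$, the map $\theta_{u,t}$ is a $C^1$ diffeomorphism with $|\theta_{u,t}(x)-x|\le C|u-t|(1+|x|)$. Its bi-Lipschitz constant is bounded, and tends to $1$ as $u-t\to0$.

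For $\ell\le\bar\ell$, an \emph{$\ell$-curve} is an absolutely continuous curve $\xi$, on an interval of length at most $\ell^\alpha$, with $|\dot\xi_u-F(u,\xi_u)|\le K(\ell^\beta+\ell)$. Both $\theta_{\cdot,t}(x)$ and $\theta_{\cdot,s}(y)$ are $\ell$-curves on $[t,s]$. By \hyp{A-3} and $\ell^{\beta-1}\le C\ell^{-\alpha}$, every $\ell$-curve satisfies
\begin{equation}\label{drift}
|F(u,\xi_u+v)-\dot\xi_u|\le\min\{C\ell^{-\alpha}(\ell+|v|),\ 2K|v|+C\}.
\end{equation}
For two $\ell$-curves and any $u,u'$ in their common interval, Gronwall's lemma gives
\begin{equation}\label{gron}
\ell+|\xi_u-\xi'_u|\asymp\ell+|\xi_{u'}-\xi'_{u'}|,\qquad|\xi_u-\xi'_u|\le e^{2K|u-u'|}|\xi_{u'}-\xi'_{u'}|+C .
\end{equation}

\paragraph{The weights.} Iterating $\bar q(r)\bar q(1)\le K\bar q(r+1)$ gives $\bar q(r)\le Ce^{Ch}\bar q(r+h)$ for $h\ge0$. Replace $\bar q(r)$ by the average of $\bar q((r-h)^+)$ against a smooth probability density in $h$ supported in $[1,2]$. The new function lies between $\bar q$ and $C\bar q$. We may therefore assume that $\bar q$ is smooth, non-increasing and constant on $[0,1]$, with
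\begin{equation}\label{qprop}
|\bar q'|+|\bar q''|\le C\bar q,\qquad\bar q(r)\bar q(r')\le C\bar q(r+r').
\end{equation}
For $\ell\le\bar\ell$ and $0<\varsigma\le1/K$, set
\[
U_\ell(v)=(1+|v|^2/\ell^2)^{-(\alpha+\gamma)/2},\qquad W_{\ell,\varsigma}(v)=U_\ell(v)\,\bar q(\varsigma|v|).
\]
There is a constant $\Lambda_0$ such that
\begin{equation}\label{W1}
W_{\ell,\varsigma}(v+b)\le Ce^{\Lambda_0|b|/\ell}W_{\ell,\varsigma}(v),\qquad|\nabla^2W_{\ell,\varsigma}|\le C\ell^{-2}W_{\ell,\varsigma}.
\end{equation}

\paragraph{The frozen density.} Put $\eta_0=\eta\wedge(\alpha+\beta-1)$ and $\kappa=\eta_0/(d+4)$. Fix a reference length $\ell_*\le\bar\ell$ and a terminal point $(S,y)$. For $0<S-u\le\ell_*^\alpha$, define
\[
\lambda_u=(S-u)^{1/\alpha},\qquad M_u=(\ell_*/\lambda_u)^\kappa\ge1,\qquad\rho_u=M_u\lambda_u\le\ell_* .
\]
We often drop the index $u$. The level $\rho_u$ decreases in $u$. Since $\lambda^{\eta_0}\le CM^{-d-4}$,
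\begin{equation}\label{kappa}
M^{d+2}\rho^{\eta_0}\le C/M .
\end{equation}
Let $\sigma^y_u=\sigma(u,\theta_{u,S}(y))$. Let $g=g^y_u$ be the probability density with Fourier transform $e^{-\Psi}$, where
\[
\Psi(\zeta)=\Psi^y_u(\zeta)=\int_u^Sdu'\int_{|w|\le\rho_{u'}}(1-\cos\langle\zeta,\sigma^y_{u'}w\rangle)\,\nu(dw).
\]
The frozen density and the parametrix kernel are
\[
\tilde p(u,S,z,y)=g^y_u(\theta_{u,S}(y)-z),\qquad H(u,S,z,y)=(\partial_u+L_u)\tilde p(u,S,\cdot,y)(z).
\]
We also write
\[
G(v)=g(v)+\rho^{-d}e^{-(\Lambda_0+1)|v|/\rho},\qquad f^\sharp(v)=\sup_{|b|\le\lambda}f(v+b).
\]
Proposition \ref{PH} will show that
\begin{equation}\label{split}
H=H'+J,\qquad|H'|\le C\rho^{-\alpha}G(\theta_{u,S}(y)-z),\qquad J=\int_{|w|>\rho}\tilde p(u,S,z+\sigma(u,z)w,y)\,\nu(dw).
\end{equation}
All constants are independent of $\ell_*$. We take $\ell_*=\bar\ell$, so that $\rho^{-\alpha}\le(S-u)^{\kappa-1}$, except in the proof of the upper bounds.

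Away from $u=S$, the map $u\mapsto\tilde p(u,S,\cdot,y)$ is Lipschitz with values in $C_b^2$, and $H$ is bounded. So for every weak solution and $u_1\le u_2<S$, It\^o's formula gives
\begin{equation}\label{ito}
\E\,\tilde p(u_2,S,X_{u_2},y)=\E\,\tilde p(u_1,S,X_{u_1},y)+\int_{u_1}^{u_2}\E\,H(u,S,X_u,y)\,du .
\end{equation}
Write $f_1\otimes f_2(t,s,x,y)=\int_t^s\!\int f_1(t,u,x,z)f_2(u,s,z,y)\,dz\,du$, and $H^{(n)}$ for the $n$-fold product.

\begin{proposition}\label{Prep}
For every weak solution of \eqref{sde} and $0<s-t\le T$, the variable $X_s$ has the density
\begin{equation}\label{series}
p=\tilde p+p\otimes H=\sum_{n\ge0}\tilde p\otimes H^{(n)} .
\end{equation}
The series converges in $L^1(dy)$, uniformly in $x$. For a random initial point, the density is this series integrated against the initial law.
\end{proposition}

\begin{proof}
Take $u_1=t$ and $S=s$ in \eqref{ito}, and integrate against $f(y)\,dy$ with $f\in C_c(\R^d)$. Proposition \ref{PH} gives $\int|H(u,s,z,y)|\,dy\le C(s-u)^{\kappa-1}$. Let $u_2\uparrow s$. By Lemma \ref{Ldirac}, and since $X_{s-}=X_s$ almost surely, the left side tends to $\E f(X_s)$. This proves that the density exists and satisfies the first equality.

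After $n$ iterations, the remainder has $L^1$ norm at most $C^n\Gamma(\kappa)^nT^{n\kappa}/\Gamma(1+n\kappa)$, and the $n$-th term obeys the same bound up to a constant. The argument is unchanged for a random initial point.
\end{proof}

Now fix $(t,x)$ and $a\in(0,d]$. For $t<u\le t+T$, let $\pi_u$ be the law of $X_u$, and put
\[
\ell_u=(u-t)^{1/\alpha},\qquad\varsigma_u=K^{-1}e^{-4K(u-t)},\qquad\W_u(b)=W_{\ell_u,\varsigma_u}(b-\theta_{u,t}(x)).
\]
For $\delta\in(0,1)$, define
\[
N=1\vee\sup\Big\{\frac{\pi_u(B(b,r))}{(r/\ell_u)^a\,\W_u(b)}:\ t<u\le t+T,\ b\in\R^d,\ \delta\ell_u\le r\le\ell_u\Big\}.
\]
We want to bound $N$ independently of $\delta$. The rate at which jumps larger than $\rho$ land in a set $E$ is
\[
\Phi_u^\rho(E)=\int\pi_u(dz)\,\nu\{w:|w|>\rho,\ z+\sigma(u,z)w\in E\}.
\]

\begin{lemma}[\textbf{Control of the large jumps}]\label{Lkey}
For $t<u\le t+T$ and $b\in\R^d$,
\begin{equation}\label{tail}
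\int W_{\ell_u,1/K}(z-b)\,\pi_u(dz)\le C\W_u(b),\qquad\text{hence}\qquad\pi_u(B(b,\ell_u))\le C\W_u(b).
\end{equation}
In particular $N\le C\delta^{-a}<\infty$. Suppose that $a<\alpha+\gamma$, or that \hyp{B-2} or \hyp{B-3} holds. Then there are $C,\omega_0>0$, independent of $\delta$, such that for $\delta\ell_u\le\lambda\le\rho\le\ell_u$,
\begin{equation}\label{flux}
\Phi^\rho_u(B(b,\lambda))\le CN\Big(\frac\lambda{\ell_u}\Big)^a\Big[\rho^{-\alpha}+\lambda^{-\alpha}\Big(\frac\lambda{\ell_u}\Big)^{\omega_0}\Big]\W_u(b).
\end{equation}
\end{lemma}

The lemma is proved in Subsection \ref{SSkey}.

\begin{proof}[Proof of Theorem \ref{T2} (i) and (ii)]
In case (i) take $a=d$. Then \eqref{flux} is available in both cases. Let $\varepsilon>0$ satisfy $\varepsilon^{1-\kappa}\le2^{-1/\alpha}$. The constants below depend neither on $\varepsilon$ nor on $\delta$.

Fix $s\in(t,t+T]$, $y\in\R^d$ and $r\in[\delta\ell,\ell]$, where $\ell=\ell_s$. We claim that, with $\omega=\omega_0\wedge\alpha\kappa$,
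\begin{equation}\label{claim}
\pi_s(B(y,r))\le C(\varepsilon^{-d}+\varepsilon^\omega N)\,(r/\ell)^a\,\W_s(y).
\end{equation}
For $r\ge\varepsilon\ell$ this follows from \eqref{tail}. So let $r<\varepsilon\ell$.

Use the frozen density with $\ell_*=\ell$ and terminal point $(S,y')$, where $S=s+r^\alpha$ and $\theta_{s,S}(y')=y$. Put $\xi_u=\theta_{u,S}(y')$ and $u_0=S-(\varepsilon\ell)^\alpha\in[\frac{t+s}2,s)$. For $u\in[u_0,s]$,
\[
\delta\ell_u\le r\le\lambda_u\le\rho_u\le\varepsilon^{1-\kappa}\ell\le2^{-1/\alpha}\ell\le\ell_u\le\ell .
\]
Both $\xi$ and $\theta_{\cdot,t}(x)$ are $\ell$-curves on $[u_0,s]$. By \eqref{gron}, we have $\ell+|\xi_u-\theta_{u,t}(x)|\asymp\ell+D$ and $\varsigma_u|\xi_u-\theta_{u,t}(x)|\ge\varsigma_sD-C$. With \eqref{W1}, this gives
\begin{equation}\label{Wshift}
\W_u(\xi_u-v)\le Ce^{\Lambda_0|v|/\rho}\,\W_s(y).
\end{equation}

Suppose a measure $\mathfrak m$ satisfies $\mathfrak m(B(b,\lambda))\le A\W_u(b)$ for all $b$. At each point, $G$ is at most the average of $G^\sharp$ over the ball of radius $\lambda$ around that point. Fubini's theorem, \eqref{Wshift} and \eqref{g3} then give
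\begin{equation}\label{test}
\int G(\xi_u-z)\,\mathfrak m(dz)\le C\lambda^{-d}\int G^\sharp(v)\,\mathfrak m(B(\xi_u-v,\lambda))\,dv\le CA\lambda^{-d}\,\W_s(y).
\end{equation}
First apply this to $\pi_{u_0}$, using \eqref{tail}. We get
\[
\E\,\tilde p(u_0,S,X_{u_0},y')\le C(\varepsilon\ell)^{-d}\W_s(y).
\]
Next apply it to $\pi_u$, using the definition of $N$, and to $\Phi_u^\rho$, using \eqref{flux}. Since $\rho^{-\alpha}=\lambda^{-\alpha}(\lambda/\ell)^{\alpha\kappa}$, the decomposition \eqref{split} gives
\[
\E H(u,S,X_u,y')\le\int G(\xi_u-z)\,(C\rho^{-\alpha}\pi_u+\Phi^\rho_u)(dz)\le CN\lambda^{-d-\alpha}(\lambda/\ell)^{a+\omega}\,\W_s(y).
\]
Insert both bounds in \eqref{ito} on $[u_0,s]$. On the left, use \eqref{g2} with $\lambda_s=r$. We obtain
\[
\pi_s(B(y,c_0r))\le C\Big[\Big(\frac r{\varepsilon\ell}\Big)^d+N\int_r^{\varepsilon\ell}\Big(\frac r\lambda\Big)^d\Big(\frac\lambda\ell\Big)^{a+\omega}\frac{d\lambda}\lambda\Big]\W_s(y).
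\]
As $a\le d$, the bracket is at most $C(\varepsilon^{-d}+\varepsilon^\omega N)(r/\ell)^a$. The point $y$ was arbitrary. Covering $B(y,r)$ by a bounded number of balls of radius $c_0r$ and using \eqref{W1} proves \eqref{claim}.

Taking the supremum gives $N\le C\varepsilon^{-d}+C\varepsilon^\omega N$. Since $N$ is finite, a small fixed $\varepsilon$ gives $N\le C$, uniformly in $\delta$. Letting $\delta\to0$ proves \eqref{SB}. When $a=d$, Lebesgue differentiation gives \eqref{UB}.
\end{proof}

\section{Proof of the Estimates}\label{S3}

We begin with admissible measures. Inequality \eqref{conv} is essentially the one behind \cite[Lemma 2.2]{BKS}.

\begin{lemma}\label{Lm}
Let $m$ be admissible, and let $\mathsf A$ be a matrix with $|\mathsf A|\vee|\mathsf A^{-1}|\le K$. Then
\begin{gather}
m(|w|>R)\le CR^{-\alpha},\qquad\int_{|w|\le R}|w|^2\,m(dw)\le CR^{2-\alpha},\label{mom}\\
m(B(v,r)\cap\{|w|>R\})\le C_A\,r^\gamma(R+|v|)^{-\alpha-\gamma}\qquad(r\le AR),\label{ball}\\
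\int_{|w|>\rho}U_\ell(v+\mathsf Aw)\,m(dw)\le C\rho^{-\alpha}U_\ell(v)\qquad(\rho\le\ell).\label{conv}
\end{gather}
\end{lemma}

\begin{proof}
The annulus $\{R\le|w|\le2R\}$ is covered by a bounded number of balls of radius $R/2$ centred in it. So its mass is at most $CR^{-\alpha}$, and dyadic summation gives \eqref{mom}.

If $|v|\ge2r$, the set in \eqref{ball} is empty unless $|v|\ge2R/3$, and then admissibility applies. If $|v|<2r$, it is empty unless $R\le3r$. In that case $r\asymp R\asymp R+|v|$, and \eqref{mom} applies.

In \eqref{conv}, we have $U_\ell(v+\mathsf Aw)\le CU_\ell(v)$ if $|v|\le4\ell$ or $|v+\mathsf Aw|\ge|v|/2$, and \eqref{mom} handles this part. Otherwise $|w|>|v|/(2K)$. By \eqref{ball}, those $w$ which also satisfy $|v+\mathsf Aw|<2^j\ell\le|v|$ have mass at most $C(2^j\ell)^\gamma|v|^{-\alpha-\gamma}$. The remaining integral is therefore at most $C\sum_{j\ge0}2^{-j\alpha}\ell^\gamma|v|^{-\alpha-\gamma}\le C\ell^{-\alpha}U_\ell(v)$.
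\end{proof}

Since $\bar q$ is bounded, these estimates also hold for $\nu$.

\subsection{Estimates on the Frozen Density}

\begin{proposition}\label{Pg}
There is $c_0\in(0,1)$ such that, for every $\Lambda\ge0$ and every integer $j\ge0$,
\begin{gather}
|\nabla^jg(v)|\le C_{\Lambda,j}\,\lambda^{-d-j}e^{-\Lambda|v|/\rho},\label{g1}\\
g(v)\ge c_0\lambda^{-d}\qquad\text{for }|v|\le c_0\lambda,\label{g2}\\
\int e^{\Lambda|v|/\rho}g^\sharp(v)\,dv\le C_\Lambda,\qquad\int e^{\Lambda_0|v|/\rho}G^\sharp(v)\,dv\le C,\label{g3}\\
|g^y_u(v)-g_u^{y'}(v)|\le C_\Lambda M^2|y-y'|^\eta\lambda^{-d}e^{-\Lambda|v|/\rho}.\label{g4}
\end{gather}
\end{proposition}

\begin{proof}
For $u'\in[u,\frac{u+S}2]$, the truncation level is at least $2^{-1/\alpha}\lambda$. By \hyp{A-2}, \hyp{A-4} and \eqref{mom},
\begin{equation}\label{symb}
c|\lambda\zeta|^\alpha-C\le\Psi(\zeta)\le C|\lambda\zeta|^\alpha,\qquad\zeta\in\R^d .
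\end{equation}
The function $\Psi$ is entire. For real $b,b'$ we have $\operatorname{Re}(1-\cos(b+ib'))\ge(1-\cos b)-(\cosh b'-1)$. So for real $\zeta'$ with $|\zeta'|\le\Lambda/\rho$,
\[
\operatorname{Re}\Psi(\zeta+i\zeta')\ge\Psi(\zeta)-C_\Lambda\lambda^\alpha\rho^{-2}\int_{|w|\le\rho}|w|^2\nu(dw)\ge c|\lambda\zeta|^\alpha-C_\Lambda .
\]
We may therefore shift the contour in the inversion formula:
\[
g(v)=(2\pi)^{-d}\int e^{i\langle\zeta+i\zeta',v\rangle-\Psi(\zeta+i\zeta')}\,d\zeta .
\]
Differentiating and then choosing $\zeta'=\Lambda v/(\rho|v|)$ gives \eqref{g1}. By \eqref{symb}, $g(0)\ge c\lambda^{-d}$, and the gradient bound gives \eqref{g2}.

Next, $|\sigma^y_{u'}-\sigma^{y'}_{u'}|\le C|y-y'|^\eta$, and $|\sin z|\le C|z|$ on any horizontal strip. Hence
\[
|\Psi^y_u-\Psi_u^{y'}|(\zeta+i\zeta')\le C_\Lambda|y-y'|^\eta\lambda^\alpha\rho^{2-\alpha}|\zeta+i\zeta'|^2\le C_\Lambda|y-y'|^\eta M^2(1+|\lambda\zeta|^2).
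\]
Since $|e^{-z}-e^{-z'}|\le|z-z'|\max(|e^{-z}|,|e^{-z'}|)$, the same contour gives \eqref{g4}.

For \eqref{g3} we split the jumps at $\lambda$, as in \cite{Szt}. Write $g=k*\Pi$, where $k$ is defined like $g$ with truncation levels $\rho_{u'}\wedge\lambda$. The argument above gives $k(v)\le C_\Lambda\lambda^{-d}e^{-(\Lambda+1)|v|/\lambda}$, and so the same bound for $k^\sharp$. The law $\Pi$ is compound Poisson, with total intensity at most $\lambda^\alpha\nu(|w|>\lambda)\le C$ and jumps bounded by $K\rho$. Thus $\int e^{\Lambda|b|/\rho}\,\Pi(db)\le\exp(Ce^{\Lambda K})$. Since $g^\sharp\le k^\sharp*\Pi$ and $\lambda\le\rho$, both bounds in \eqref{g3} follow.
\end{proof}

The next lemma deals with integration in the freezing point.

\begin{lemma}\label{Ldirac}
The kernel $\tilde p^\sharp(u,S,z,y)=(g^y_u)^\sharp(\theta_{u,S}(y)-z)$ satisfies $\int\tilde p^\sharp\,dz\le C$ and $\int\tilde p^\sharp\,dy\le C$. For $f\in C_c(\R^d)$, the integral $\int\tilde p(u,S,z,y)f(y)\,dy$ tends to $f(z)$ as $u\uparrow S$, boundedly and locally uniformly in $z$.
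\end{lemma}

\begin{proof}
The first bound is \eqref{g3}. Put $v=\theta_{u,S}(y)-z$ and $y_0=\theta_{u,S}^{-1}(z)$, so that $|y-y_0|\le C|v|$. By \eqref{g4} and \eqref{kappa},
\[
\sup_{|b|\le\lambda}|g^y_u(v+b)-g_u^{y_0}(v+b)|\le CM^{d+2}\rho^\eta\rho^{-d}e^{-|v|/\rho}\le CM^{-1}\rho^{-d}e^{-|v|/\rho}.
\]
The change of variables $y\mapsto v$ is uniformly bi-Lipschitz. So replacing $g^y_u$ by $g_u^{y_0}$ changes either integral in $y$ by $O(1/M)$. The second bound now follows from \eqref{g3}.

As $u\uparrow S$, we have $M\to\infty$, and the Jacobian tends to $1$ uniformly. Also $g_u^{y_0}$ is a probability density with $\int|v|g_u^{y_0}(v)\,dv\le C\rho\to0$, and $|y-z|\le C|v|+C(S-u)(1+|z|)$. This gives the convergence.
\end{proof}

\subsection{The Smoothing Properties of the Kernel $H$}

\begin{proposition}\label{PH}
The decomposition \eqref{split} holds. Moreover,
\[
|H'|+J\le C\rho^{-\alpha}\lambda^{-d},\qquad\int(|H'|+J)\,dy\le C\rho^{-\alpha},\qquad\int|H'|\,dz\le C\rho^{-\alpha}.
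\]
\end{proposition}

\begin{proof}
Write $\theta=\theta_{u,S}(y)$ and $v=\theta-z$. Differentiating $e^{-\Psi}$ gives $\partial_ug=-\int_{|w|\le\rho}\Delta_{\sigma(u,\theta)w}g\,\nu(dw)$ for almost every $u$. By the symmetry of $\nu$, we get $H=H'+J$ with
\[
H'=\langle F_\lambda(u,\theta)-F(u,z),\nabla g(v)\rangle+\int_{|w|\le\rho}\big(\Delta_{\sigma(u,z)w}-\Delta_{\sigma(u,\theta)w}\big)g(v)\,\nu(dw)-\nu(|w|>\rho)\,g(v).
\]
Let $\Lambda=\Lambda_0+1$. We have $|F_\lambda(u,\theta)-F(u,z)|\le C\rho^\beta(1+|v|/\rho)$. By \eqref{g1}, the first term is at most
\[
C\rho^\beta\lambda^{-d-1}e^{-\Lambda|v|/\rho}=CM^{d+1}\rho^{\alpha+\beta-1}\,\rho^{-\alpha-d}e^{-\Lambda|v|/\rho}.
\]
For the second term, use $|\nabla_b\Delta_bg(v)|\le|b|\sup_{B(v,|b|)}|\nabla^2g|$, together with \hyp{A-4}, \eqref{mom} and \eqref{g1}. It is at most
\[
C|v|^\eta\rho^{2-\alpha}\lambda^{-d-2}e^{-(\Lambda+1)|v|/\rho}\le CM^{d+2}\rho^\eta\,\rho^{-\alpha-d}e^{-\Lambda|v|/\rho}.
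\]
Now \eqref{kappa} and $\nu(|w|>\rho)\le C\rho^{-\alpha}$ give \eqref{split}. The other bounds follow from \eqref{g1} and Lemma \ref{Ldirac}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: the Martingale Problem}

Solutions of the martingale problem are exactly the laws of weak solutions \cite{Kur}. Since $T$ is arbitrary, Proposition \ref{Prep} determines their one-dimensional marginals, for every initial time and law. Uniqueness and the strong Markov property follow from \cite[Theorems 4.4.2 and 4.4.6]{EK}, applied to the time-space process.

For existence, mollify $F$ and $\sigma$ in space at scale $1/n$. For large $n$, the resulting $F^n,\sigma^n$ are Lipschitz in space and satisfy \hyp{A} with a common constant. Their solutions $X^n$ are tight in the Skorokhod space by Aldous's criterion, since the drifts have uniform linear growth and the $\sigma^n$ are uniformly bounded. Split the time integral in $p=\tilde p+p\otimes H$ at $s-\varepsilon$, and use Proposition \ref{PH}. This gives
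\[
\PP(X^n_s\in E)\le C\varepsilon^{-d/\alpha}|E|+C\varepsilon^\kappa,\qquad0<\varepsilon\le s-t\le T .
\]
The bound passes to a weak limit $X$ for almost every $s$, first for open sets and then for Borel sets.

Let $\varphi\in C_c^\infty$. The functions $\langle F^n(u,\cdot),\nabla\varphi\rangle$ are uniformly bounded, have a common compact support, and converge almost everywhere to $\langle F(u,\cdot),\nabla\varphi\rangle$. By the last display,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\ \E\int_t^s|\langle F^n-F^k,\nabla\varphi\rangle|(u,X^n_u)\,du=0 .
\]
The same holds with $(F,X)$ in place of $(F^n,X^n)$. So we may replace the drift by the continuous $F^k$ when passing to the limit in the martingale identity, and then let $k\to\infty$. The jump parts of the generators, applied to $\varphi$, converge uniformly to a bounded function that is continuous in space. Hence $X$ solves the martingale problem. \qed

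\subsection{Proof of Lemma \ref{Lkey}}\label{SSkey}

\paragraph{Proof of \eqref{tail}.} We prove it at a point $(s,y)$. For $u\in[t,s]$, put
\[
\xi_u=\theta_{u,s}(y),\qquad\varsigma=\varsigma(u)=K^{-1}e^{-2K(s-u)},\qquad V(u,z)=W_{\ell,\varsigma(u)}(z-\xi_u).
\]
With $v=z-\xi_u$ and $e=F(u,z)-\dot\xi_u$,
\[
\partial_uV+\langle F,\nabla V\rangle=\langle e,\nabla U_\ell(v)\rangle\,\bar q(\varsigma|v|)+\varsigma\,U_\ell(v)\,\bar q'(\varsigma|v|)\Big(2K|v|+\frac{\langle e,v\rangle}{|v|}\Big).
\]
Since $|\nabla U_\ell|\le CU_\ell/(\ell+|v|)$, the first term is at most $C\ell^{-\alpha}V$ by \eqref{drift}. The last bracket is at least $-C$, again by \eqref{drift}, and $-C\bar q\le\bar q'\le0$. So the second term is at most $CV$.

By \eqref{W1} and \eqref{mom}, the jumps with $|w|\le\ell$ contribute at most $C\ell^{-\alpha}V$ to $L_uV$. For the other jumps, \eqref{qprop} and $\varsigma K\le1$ give $\bar q(\varsigma|v+\sigma w|)\,\bar q(|w|)\le C\bar q(\varsigma|v|)$. By \eqref{conv}, they also contribute at most $C\ell^{-\alpha}V$.

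Thus $(\partial_u+L_u)V\le C\ell^{-\alpha}V$, and $e^{-C(u-t)/\ell^\alpha}V(u,X_u)$ is a non-negative supermartingale. Therefore
\[
\E\,W_{\ell,1/K}(X_s-y)\le C\,W_{\ell,\varsigma(t)}(x-\theta_{t,s}(y))\le C\,\W_s(y),
\]
where the last step uses \eqref{gron}.

\paragraph{Proof of \eqref{flux}.} Here we write $\ell=\ell_u$, $x_0=\theta_{u,t}(x)$ and $v=b-x_0$. By covering and \eqref{W1},
\begin{equation}\label{cover}
\pi_u(B(b',r))\le C_AN(r/\ell)^a\,\W_u(b'')\qquad\text{if }\delta\ell\le r\le A\ell\text{ and }|b'-b''|\le A\ell .
\end{equation}

\emph{The case $a<\alpha+\gamma$.} Let $R=\ell(\lambda/\ell)^{1/(1+\eta)}$. Then $\lambda\le R\le\ell$ and $R^{1+\eta}\le C\lambda$.

Suppose that $\rho<|w|\le R$ and $z+\sigma(u,z)w\in B(b,\lambda)$. Then $|z-b|\le CR$, so $|\sigma(u,z)w-\sigma(u,b)w|\le CR^{1+\eta}\le C\lambda$. Thus $z$ lies in $B(b-\sigma(u,b)w,C\lambda)$, a ball that does not depend on $z$. Integrate first in $z$, using \eqref{cover}, and then in $w$. These jumps contribute at most $CN(\lambda/\ell)^a\rho^{-\alpha}\W_u(b)$.

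For $|w|>R$ we integrate first in $w$. A jump that lands in $B(b,\lambda)$ has $w\in B(\sigma(u,z)^{-1}(b-z),K\lambda)$ and $K|w|\ge|z-b|-\lambda$. By \eqref{ball}, these jumps contribute at most
\[
C\lambda^\gamma\int(R+|z-b|)^{-\alpha-\gamma}\,\bar q(|z-b|/K)\,\pi_u(dz).
\]
On $|z-b|\le\ell$, apply \eqref{cover} to the balls $B(b,2^jR)$. The resulting geometric series converges because $a<\alpha+\gamma$. On $|z-b|>\ell$, apply \eqref{tail}. The contribution is then at most
\[
C\lambda^\gamma\big(NR^{a-\alpha-\gamma}\ell^{-a}+\ell^{-\alpha-\gamma}\big)\W_u(b)\le CN\Big(\frac\lambda\ell\Big)^a\lambda^{-\alpha}\Big(\frac\lambda R\Big)^{\alpha+\gamma-a}\W_u(b).
\]
This proves \eqref{flux} with $\omega_0=\eta(\alpha+\gamma-a)/(1+\eta)$.

\emph{The case} \hyp{B-2}. By Fubini's theorem,
\[
\Phi^\rho_u(B(b,\lambda))\le\int_{|w|>\rho/K}\pi_u(B(b-w,\lambda))\,\bar q(|w|/K)\,m_u(dw).
\]
By the definition of $N$ and \eqref{qprop}, the integrand is at most $CN(\lambda/\ell)^aU_\ell(v-w)\,\bar q(\varsigma_u|v|)$. Now \eqref{conv} gives \eqref{flux}.

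\emph{The case} \hyp{B-3}. For $w\in\operatorname{supp}\nu$, the set $E_w=\{z:z+\sigma(u,z)w\in B(b,\lambda)\}$ has diameter at most $2K\lambda$. Each $z\in E_w$ satisfies
\[
K|z-x_0|\ge|v-\sigma(u,x_0)w|-\lambda,\qquad|z-x_0|+K|w|\ge|v|-\lambda .
\]
By \eqref{cover} and \eqref{qprop}, it follows that
\[
\pi_u(E_w)\,\bar q(|w|)\le CN(\lambda/\ell)^a\,U_\ell(v-\sigma(u,x_0)w)\,\bar q(\varsigma_u|v|).
\]
Integrate against $m$ over $\operatorname{supp}\nu\cap\{|w|>\rho\}$, and use \eqref{conv}. \qed

\subsection{Proof of the Lower Bound}

We first show that $X$ follows a prescribed curve with probability bounded below. We do this by changing the jump intensity, a usual tool in support theorems.

\begin{lemma}\label{Ltube}
Assume only \hyp{A}. Let $A\ge1$ and $\varepsilon\in(0,1]$. Let $\xi$ be absolutely continuous on $[t,s]$, with $\xi_t=x$ and $|\dot\xi_u-F(u,\xi_u)|\le A\ell^{1-\alpha}$. Then $\tau=\inf\{u\in[t,s]:|X_u-\xi_u|\ge\varepsilon\ell\}$, with $\inf\emptyset=\infty$, satisfies $\PP^{t,x}(\tau>s)\ge c_{A,\varepsilon}$.
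\end{lemma}

\begin{proof}
Let $h=h_0\ell$, with $h_0\le1$ to be chosen, and let $\Sigma=\int_{|w|\le h}ww^*\,\nu(dw)$. By \hyp{A-2} and \eqref{mom}, we have $K^{-1}|\zeta|^\alpha\le\frac12\langle\Sigma\zeta,\zeta\rangle+Ch^{-\alpha}$ for $|\zeta|\ge1$. Taking $|\zeta|$ to be a large multiple of $1/h$ gives $\Sigma\ge ch^{2-\alpha}I$. Define the predictable processes
\[
e_u=(\dot\xi_u-F(u,X_{u-}))\ind_{u\le\tau},\qquad Y(u,w)=2\langle\Sigma^{-1}\sigma(u,X_{u-})^{-1}e_u,w\rangle^+\ind_{|w|\le h}-\ind_{|w|>h}.
\]
Then $|e_u|\le C_A\ell^{1-\alpha}$, $-1\le Y\le C_Ah_0^{\alpha-1}$, and $\int Y^2\,d\nu\le C_{A,h_0}\ell^{-\alpha}$.

Let $\mathcal E$ be the stochastic exponential of the integral of $Y$ against the compensated jump measure of $Z$. It is a non-negative martingale, and $\E\mathcal E_s^2\le C_{A,h_0}$ by Gronwall's lemma. By Girsanov's theorem \cite[III.3.17, III.3.24]{JS}, the jump measure has compensator $(1+Y)\,\nu(dw)\,du$ under $\mathbb Q=\mathcal E_s\PP$.

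The symmetry of $\nu$ gives $\int_{|w|\le h}wY\,d\nu=\sigma(u,X_{u-})^{-1}e_u$. So $X-\xi$, stopped at $\tau$, is a $\mathbb Q$-martingale. Its second moment at time $s$ is at most
\[
K^2\,\E_{\mathbb Q}\int_t^s\!\!\int_{|w|\le h}|w|^2(1+Y)\,\nu(dw)\,du\le C_A\ell^2(h_0^{2-\alpha}+h_0).
\]
Choose $h_0=h_0(A,\varepsilon)$ so that $\mathbb Q(\tau\le s)\le1/2$. The Cauchy--Schwarz inequality gives $1/4\le\E\mathcal E_s^2\cdot\PP(\tau>s)$.
\end{proof}

In the setting of the lemma, write $z'=X_{u-}+\sigma(u,X_{u-})w$. A jump at a time $u\le\tau$ that leaves the tube must occur at $\tau$. So the strong Markov property and the compensation formula give
\begin{equation}\label{onejump}
\PP^{t,x}(X_s\in E)\ge\E^{t,x}\int_t^s\ind_{u\le\tau}\int\ind_{|z'-\xi_u|\ge\varepsilon\ell}\ \PP^{u,z'}(X_s\in E)\,\nu(dw)\,du .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} (iii)]
\emph{Short times.} Since $J\ge0$, we have $p\ge\tilde p-p\otimes|H'|$. For $u\le\frac{t+s}2$, use the uniform bound on $H'$ from Proposition \ref{PH}. For $u>\frac{t+s}2$, use \eqref{UB} and the bound on $\int|H'|\,dz$. This gives $p\otimes|H'|\le C(s-t)^\kappa\ell^{-d}$. By \eqref{g2}, there is $\tau_0>0$ such that, for $s-t\le\tau_0$,
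\begin{equation}\label{short}
p(t,s,x,y)\ge\tfrac12c_0\ell^{-d}\qquad\text{for almost every $y$ with }|\theta_{t,s}(y)-x|\le c_0\ell .
\end{equation}

\emph{The diagonal regime.} Put $\mathsf v_u=\theta_{u,s}(y)-\theta_{u,t}(x)$. By \eqref{gron}, $\ell+|\mathsf v_u|\asymp\ell+D$. Let $\varepsilon_0=\frac12\wedge\frac{\tau_0}T$ and $s'=s-\varepsilon_0(s-t)$. The Markov property and \eqref{short} on $[s',s]$ give, for almost every $y$,
\[
p(t,s,x,y)\ge c\,\ell^{-d}\,\PP^{t,x}\big(|X_{s'}-\theta_{s',s}(y)|\le c_0\varepsilon_0^{1/\alpha}\ell\big).
\]
If $D\le A\ell$, Lemma \ref{Ltube} applies on $[t,s']$ to the curve $\xi_u=\theta_{u,t}(x)+\frac{u-t}{s'-t}\mathsf v_{s'}$. So the last probability is at least $c_A$.

\emph{The off-diagonal regime.} As in \cite{Hua}, we use one large jump. By the previous step, we may assume that $D/\ell$ exceeds a large constant depending on $A$. That step and \eqref{gron} also give, for $u\le\frac{t+s}2$ and every $z'$,
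\[
\PP^{u,z'}(X_s\in dy)\ge c_A\ell^{-d}\,\ind_{|z'-\theta_{u,s}(y)|\le(A+2)\ell}\,dy .
\]
Insert this in \eqref{onejump}, with $\xi_u=\theta_{u,t}(x)$ and $\varepsilon=1$.

For $u\le\tau\wedge\frac{t+s}2$, choose $v\in A_{low}$ with $|v-\mathsf v_u|<A\ell$, and put $w_0=\sigma(u,X_{u-})^{-1}v$. Then $w_0\in A_{low}$ and $|w_0|\asymp D$. For every $w\in B(w_0,\ell/K)$, we have $|z'-\theta_{u,s}(y)|\le(A+2)\ell$ and $|z'-\xi_u|\ge\ell$. By \hyp{A-LB}, this ball has $\nu$-measure at least $c_A\ell^\gamma D^{-\alpha-\gamma}\underline q(C_AD)$. Hence, for almost every such $y$,
\[
p(t,s,x,y)\ge c_A\,\PP(\tau>s)\,\ell^{-d+\alpha+\gamma}D^{-\alpha-\gamma}\,\underline q(C_AD).
\]
Lemma \ref{Ltube} now gives \eqref{LB}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}: Integrability}

Let $\tilde P$, $\tilde P^\sharp$, $\mathcal H$, $\mathcal H'$, $\mathcal J$ be the integral operators with kernels $\tilde p$, $\tilde p^\sharp$, $H$, $H'$, $J$ at times $(u,S)$. By Schur's test, Lemma \ref{Ldirac} and Proposition \ref{PH}, the operators $\tilde P$, $\tilde P^\sharp$ and $\rho^\alpha\mathcal H'$ are uniformly bounded on $L^\q$.

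To treat $\mathcal J$, let $\mathcal A_\lambda f(z)$ be the average of $f$ over $B(z,\lambda)$. For $R\ge\lambda$, set
\[
\mathcal R_Rf(z)=\int_{R<|w|\le2R}\mathcal A_\lambda f(z+\sigma(u,z)w)\,\nu(dw).
\]
Since $|\tilde Pf|\le\mathcal A_\lambda\tilde P^\sharp|f|$, we have $|\mathcal Jf|\le\sum_{j\ge0}\mathcal R_{2^j\rho}\tilde P^\sharp|f|$. We claim that, for some $e\in[0,\alpha)$,
\begin{equation}\label{RR}
\|\mathcal R_R\|_{\q\to\q}\le CR^{-\alpha}(R/\lambda)^e .
\end{equation}

By \eqref{ball}, the kernel of $\mathcal R_R$ at $(z,b)$ is at most $C\lambda^{\gamma-d}R^{-\alpha-\gamma}\ind_{|z-b|\le CR}$. So its norm on $L^1$ is at most $CR^{-\alpha}(R/\lambda)^{d-\gamma}$. Its norm on $L^\infty$ is at most $CR^{-\alpha}$. Interpolation gives \eqref{RR} with $e=(d-\gamma)/\q$. This settles the first case of the theorem.

Now let $m$ be polar, and fix $\vartheta\in S^{d-1}$. The balls $B(z+r\sigma(u,z)\vartheta,\lambda)$, $R<r\le2R$, lie in a tube $\mathcal T$ centred at $z$, of length $6KR$ and radius $\lambda$. Each point belongs to these balls for a set of $r$ of measure at most $2K\lambda$. Therefore
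\[
\int_R^{2R}\mathcal A_\lambda|f|(z+r\sigma(u,z)\vartheta)\,\frac{dr}{r^{1+\alpha}}\le\frac{CR^{-\alpha}}{|\mathcal T|}\int_{\mathcal T}|f| .
\]
Integrate against $\mu$ and rescale by $6KR$. This gives \eqref{RR} for every $e>\mathfrak n(\q)$, which settles the second case. The explicit range of $\q$ comes from \eqref{wolff}.

Summing \eqref{RR} gives $\|\mathcal J\|_{\q\to\q}\le C\lambda^{-\alpha}M^{e-\alpha}$. With $\kappa'=\kappa(1-e/\alpha)>0$, we obtain
\[
\|\mathcal H\|_{\q\to\q}+\|\mathcal H\|_{\infty\to\infty}+\lambda^{d/\q}\|\mathcal H\|_{\q\to\infty}\le C(S-u)^{\kappa'-1}.
\]
The last norm is bounded by H\"older's inequality and Proposition \ref{PH}. For $\tilde P$, the same sum of three norms is at most $C$.

The $n$-th term of \eqref{series} is the kernel of
\[
\int_{t<u_1<\dots<u_n<s}\tilde P_{t,u_1}\mathcal H_{u_1,u_2}\cdots\mathcal H_{u_n,s}\,du_1\cdots du_n .
\]
One of the $n+1$ time intervals has length at least $(s-t)/(n+1)$. Use the $L^\q\to L^\infty$ norm for that factor, the $L^\q$ norms to its right, and the $L^\infty$ norms to its left. The $L^\q\to L^\infty$ norm of the term is then at most
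\[
C^{n+1}\Big(\frac{n+1}{s-t}\Big)^{d/(\alpha\q)}\frac{\Gamma(\kappa')^nT^{n\kappa'}}{\Gamma(1+n\kappa')} .
\]
Summing over $n$ proves \eqref{Lq}. \qed

\subsection{Proof of Theorem \ref{T4}: Optimality}

We aim the jumps from an open set at a single point. This idea is due to \cite[Remark 4.23]{KRS}, for cylindrical noise with $\alpha<1$. Here it is carried out for all $\gamma$, including the critical case.

Let $e_1,\dots,e_d$ be the canonical basis. Take $\nu=m$ as in \eqref{polar}, with
\[
\mu=\sum_{i=1}^d(\delta_{e_i}+\delta_{-e_i})\quad\text{if }\gamma=1,\qquad\mu(d\vartheta)=\big(|\vartheta-e_1|^{\gamma-d}+|\vartheta+e_1|^{\gamma-d}\big)\,d\vartheta\quad\text{if }\gamma>1 .
\]
Then \hyp{A-1} and \hyp{A-2} hold with $\bar q=1$, and $\nu(B(-e_1,r))\ge cr^\gamma$ for $r\le1/2$.

Let $\psi:\R^d\to[0,1]$ be smooth, equal to $1$ on $\bar B(e_1,1/4)$ and supported in $B(e_1,1/2)$. Put
\[
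\sigma(z)=I+\psi(z)(z-e_1)e_1^*,\qquad x=e_1 .
\]
Then $|\sigma-I|\le1/2$, and $\sigma=I$ on $B(0,1/2)$. Moreover,
\begin{equation}\label{focus}
z+\sigma(z)w=\sigma(z)(w+e_1)\qquad\text{for }|z-e_1|\le1/4 .
\end{equation}

By symmetry and scaling, the density of $Z_h$ is at most $Ch^{-d/\alpha}$, and at least $c_1h^{-d/\alpha}$ on $B(0,2c_1h^{1/\alpha})$. Let $h$ be small, and let $|z'|\vee r\le c_1h^{1/\alpha}$. The solution started from $z'$ equals $z'+Z$ on $[0,h]$ unless $\sup_{[0,h]}|Z|\ge1/4$.

In that event, $Z$ moves by at least $1/8$ during one half of $[0,h]$, which has probability at most $Ch$. The increment over the other half is independent of this and has density at most $Ch^{-d/\alpha}$. So there is $h_1>0$ such that, for $h\le h_1$,
\[
\PP^{0,z'}(|X_h|<r)\ge(c-Ch)\,r^dh^{-d/\alpha}\ge c\,r^dh^{-d/\alpha}.
\]

Apply \eqref{onejump} on $[0,1]$, with $\xi\equiv e_1$ and $\varepsilon=1/4$. At time $u=1-h$, keep only the jumps $w\in B(-e_1,c_1h^{1/\alpha}/2)$. By \eqref{focus}, they land in $B(0,c_1h^{1/\alpha})$, outside the tube. With Lemma \ref{Ltube}, we get
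\[
\PP^{0,x}(|X_1|<r)\ge c\,r^d\int_{(r/c_1)^\alpha}^{h_1}h^{(\gamma-d)/\alpha}\,dh .
\]
This is the asserted lower bound. It shows that the density is not essentially bounded, which excludes \eqref{UB}, and \eqref{Lq} for $\q=1$. It also excludes \eqref{SB} for $a>\alpha+\gamma$.

Finally, suppose that \eqref{Lq} holds for some $\q>1$. Then the density lies in $L^{\q/(\q-1)}$, and H\"older's inequality gives $\PP^{0,x}(|X_1|<r)=o(r^{d/\q})$. This forces $\q>d/(\alpha+\gamma)$. \qed

\end{document}
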